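\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\OO}{{\cal O}}
\newcommand{\pl}{\parallel}

\begin{document}

\begin{center}
\textsc{\Large Holographic Long-Time Tails}\\[2mm]
\textsc{\Large Beyond Leading Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
One-loop gravity on an Anti de Sitter black brane is known to give the leading power-law tail of current and stress tensor correlators. We extend this result to all orders in $1/t$. The tail is a momentum integral over pairs of hydrodynamic quasinormal modes, weighted by the square of the classical response that each pair drives. We evaluate the first correction in closed form in every boundary dimension $d\ge4$.
\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{maldacena} describes a hot, strongly coupled plasma by a black brane, and its $1/N$ corrections by bulk loops. Loops are hard to compute in a black hole background, so the few cases where they dominate an observable are valuable. The late-time behavior of conserved currents is one such case.

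At zero momentum, the classical correlators of the current and of the shear stress decay exponentially. Both operators, however, couple to pairs of long-lived modes of opposite momenta. In $d$ spacetime dimensions this produces a \emph{long-time tail} proportional to $t^{-(d-1)/2}$ \cite{PR,KY}. Caron-Huot and Saremi derived this tail from one loop of Einstein--Yang--Mills theory \cite{CHS}. They treated the vertices as instantaneous and replaced the bulk propagators by their boundary values, which leaves a relative error of order $1/t$. Their coefficient is the one fixed by thermodynamics and first-order transport.

Several developments bear on the terms they dropped. The review \cite{HLS}, following \cite{DHS}, obtains the leading conductivity tail from the diffusive poles of the bulk propagators. Real-time rules for loops outside a horizon were given in \cite{LMS}. Abbasi \cite{Abbasi} showed, for a self-interacting scalar with a gapped spectrum, that a loop has cuts at sums of two quasinormal frequencies, weighted by residues, thermal factors and radial overlaps. That work is the closest to ours in method, and the idea of reading a loop off pairs of poles belongs to these papers. On the fluid side, the structure of subleading tails is discussed in \cite{Delacretaz}, and quantum corrections for a single diffusing density in \cite{Jain}. Most recently, Ammon, Chawla and Virrueta \cite{ACV} computed cubic graviton vertices beyond ideal order. They raised as an open problem the resulting corrections to the tail and their comparison with a bulk loop.

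Here we carry out that loop computation. We obtain two results. The first is formula (\ref{master}), which gives the one-loop tails of \cite{CHS} to all orders in $1/t$. The second is the explicit first correction, (\ref{cDe})--(\ref{cDD}), for every $d\ge4$. To our knowledge neither has appeared before. In $d=4$ the three terms found in \cite{CHS} are multiplied by $1+c/(\pi Tt)$, with
\be\label{four}
\begin{aligned}
c_{D\eta}&=\frac{37-9\ln2}{24}\approx1.282 &&\text{(charge--shear)},\\
c_{\eta\eta}&=\frac{129\ln2-45}{112}\approx0.397 &&\text{(shear--shear)},\\
c_{ss}&=\frac{240-216\ln2+60\ln^22-13\pi^2}{64}\approx-0.144 &&\text{(sound--sound)}.
\end{aligned}
\ee
For a non-Abelian symmetry a fourth term appears at the same order.

Since gravity is not renormalizable, one input about the ultraviolet is needed. As in \cite{CHS}, we assume that the renormalized ultraviolet end of the loop produces no inverse power of $t$. Section \ref{sec:rest} states this precisely. The rest is ordinary perturbation theory.

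The paper is arranged as follows. Section \ref{sec:hydro} recalls the hydrodynamic prediction and defines the corrections. Section \ref{sec:loop} derives the all-orders formula. Section \ref{sec:parts} computes the wavefunctions, residues and vertices that enter it, and section \ref{sec:assemble} combines them. We conclude in section \ref{sec:conc}.

\section{Hydrodynamic predictions and their corrections}\label{sec:hydro}

Consider a conformal plasma at zero chemical potential, with enthalpy density $w=\epsilon+p$ and charge susceptibility $\chi$. We write time dependence as $e^{\lambda t}$, so that $\lambda=-i\omega$. The slow modes are charge diffusion, shear and sound:
\be
\lambda_D\simeq-Dk^2,\qquad \lambda_\eta\simeq-\gamma_\eta k^2,\qquad
\lambda_\pm\simeq\mp ic_sk-\Gamma k^2,\qquad c_s^2=\frac1{d-1}.
\ee
Let $G^{xx}(t)$ and $G^{xy,xy}(t)$ be the symmetrized zero-momentum correlators of $j^x$ (for one generator) and of $T^{xy}$. The convective terms $j^x\simeq j^tT^{tx}/w$ and $T^{xy}\simeq T^{tx}T^{ty}/w$ give the leading tails \cite{KY,CHS}. We will show that at one loop, with $M=d^2-2d-1$,
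\begin{align}
G^{xx}&=\frac{T^2\chi}{w}\,\frac{d-2}{d-1}\,
\frac{1+c_{D\eta}/t}{[4\pi(D+\gamma_\eta)t]^{\frac{d-1}2}}
+\frac{c_{DD}/t}{(8\pi Dt)^{\frac{d-1}2}}+\OO\big(t^{-\frac{d+3}2}\big),\label{Gj}\\
G^{xy,xy}&=\frac{T^2}{d^2-1}\left[\frac{M\,(1+c_{\eta\eta}/t)}{(8\pi\gamma_\eta t)^{\frac{d-1}2}}
+\frac{1+c_{ss}/t}{(8\pi\Gamma t)^{\frac{d-1}2}}\right]+\OO\big(t^{-\frac{d+3}2}\big).\label{Gt}
\end{align}
Setting the four $c$'s to zero gives the known result.

Each term comes from an integral of the following type, where $\int_k=\int d^{d-1}k/(2\pi)^{d-1}$ runs over small $k$:
\be\label{watson}
\int_k(1+\alpha k^2+\dots)\,e^{-(\gamma k^2+\delta k^4+\dots)t}
=\frac{1+c/t+\OO(t^{-2})}{(4\pi\gamma t)^{\frac{d-1}2}},\qquad
c=\frac{d-1}{2\gamma}\Big(\alpha-\frac{(d+1)\delta}{2\gamma}\Big).
\ee
We therefore need the weight of each pair to relative order $k^2$, and its damping to order $k^4$. Neither is fixed by first-order hydrodynamics.

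\section{The one-loop tail to all orders}\label{sec:loop}

\subsection{Setup and notation}

The theory is that of \cite{CHS}. Omitting boundary terms, the action and background are
\begin{gather}
S=\int d^{d+1}x\sqrt{-g}\left[\frac{R+d(d-1)}{16\pi G}-\frac{F^2}{4g_{\rm YM}^2}\right],\\
ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}f+d\vec x^{\,2}\Big),\qquad f=1-z^d .
\end{gather}
We take $d\geq 4$ and put the horizon at $z=1$, so $T=1/\beta=d/4\pi$. In these units
\be
\begin{gathered}
\eta=\frac1{16\pi G},\qquad w=d\eta,\qquad \sigma=\frac1{g_{\rm YM}^2},\qquad\chi=(d-2)\sigma,\\
D=\frac1{d-2},\qquad\gamma_\eta=\frac1d,\qquad\Gamma=\frac{d-2}{d(d-1)}.
\end{gathered}
\ee
Primes denote $\partial_z$. With $z_*=\int_0^zdz/f$, the ingoing and outgoing times are $v=t-z_*$ and $\bar v=t+z_*$. Radial integrals will reduce to
\be
I(a,b)=\int_0^1\frac{z^{a-1}-z^{b-1}}f\,dz=\frac{\psi(b/d)-\psi(a/d)}d,
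\ee
where $\psi$ is the digamma function, and to the three constants
\be\label{constants}
\begin{gathered}
L=I(2,d),\qquad C=I(2,d-2)=\frac\pi d\cot\frac{2\pi}d,\\
J=-\int_0^1\frac{z-z^{d-1}}f\,\ln f\,dz=\frac1{2d}\Big[\psi'\Big(\frac2d\Big)-\frac{\pi^2}6-d^2L^2\Big].
\end{gathered}
\ee
The last form follows by expanding Euler's beta integral. Note that $I(d,d+2)=\frac12-L$ and $I(d-2,d)=L-C$. In $d=4$, $L=\frac12\ln2$, $C=0$ and $J=\frac{\pi^2}{24}-\frac12\ln^22$.

\subsection{The real-time loop}

Let $O$ be $j^x$ or $T^{xy}$ at zero momentum, and let $K(t,z)$ be the retarded bulk-to-boundary propagator of its dual field. Let $\mathcal J$ be the source, quadratic in fluctuations, in the equation of that field. The diagram of \cite{CHS}, written with Wightman functions, is
\be\label{loop}
G_R^{(1)}(t)=\int_{P,P'}K(t-t_P,z)\;i\theta(t_P-t_{P'})\,
\big\langle[\mathcal J(P),\mathcal J(P')]\big\rangle\;K(t_{P'},z').
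\ee
The average is taken in the free Hartle--Hawking state, and one overall spatial integral is omitted. Both vertices lie in the causal diamond of the two boundary times. We may thus move all derivatives onto the internal lines without producing horizon terms. Tadpoles and quartic vertices are treated in section \ref{sec:rest}.

\subsection{Gauge fixing and ghosts}

We use Lorenz and de Donder gauges, which are causal. The ghost operators are $\nabla^2$ on scalars and $\nabla^2-d$ on vectors. A pole of a retarded propagator corresponds to a normalizable solution that is smooth on the future horizon. We now show that the ghosts have no such solution at $\lambda=k=0$.

For the scalar, $z^{1-d}f\phi'$ is constant and vanishes at the horizon, so $\phi=0$. The vector equation can be written
\be
\nabla^N(\nabla_N\zeta_M-\nabla_M\zeta_N)+\nabla_M\Theta=2d\,\zeta_M,\qquad\Theta=\nabla\cdot\zeta .
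\ee
Its divergence is $(z^{1-d}f\Theta')'=2d\,z^{-d-1}\Theta$. Multiplying by $\Theta$ and integrating gives $\Theta=0$. The boundary-direction components then obey
\be
(z^{3-d}f\zeta_i')'=2d\,z^{1-d}\zeta_i,\qquad f\,(z^{3-d}\zeta_t')'=2d\,z^{1-d}\zeta_t .
\ee
Smoothness forces $\zeta_t(1)=0$, and the same positivity argument gives $\zeta_i=\zeta_t=0$. The curl of $\zeta$ then vanishes, and with it $\zeta$.

The ghost operators are therefore invertible near $\lambda=k=0$, and ghost loops have no slow poles. Now take a slow mode of the gauge-fixed equations. Its violation of the gauge condition solves the ghost equation, so it vanishes. The mode is not pure gauge, because the gauge parameter would also solve the ghost equation. Conversely, any physical slow mode can be brought to this gauge by inverting the ghost operator. The slow poles of the bulk propagators are thus exactly the physical ones. These are the modes of section \ref{sec:hydro}, all other quasinormal modes being damped at $k=0$ \cite{KS,Morgan}.

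\subsection{Pairs of quasinormal modes}

Let $\phi\propto e^{\lambda(k)t+i\vec k\cdot\vec x}$ be one of these modes, exact in $k$. We normalize it so that a boundary density has unit amplitude. This density is $j^t$ for charge, $T^{ti}e_i$ for shear with polarization $e$, and $T^{ti}\hat k_i$ for sound. Let $\tilde\phi$ be the image of $\phi$ under $(t,\vec x)\to(-t,-\vec x)$, multiplied by $-1$ for a gauge field so that its density is again one.

The residue of the retarded propagator is a solution in each of its arguments. The reflection exchanges retarded and advanced propagators, so it identifies the second factor as $\tilde\phi$. The pole thus contributes $Z\,\phi(P)\tilde\phi(P')$ for $t_P>t_{P'}$. Taking both points to the boundary identifies $Z$ as the residue of the classical correlator of the density, $G_R\simeq Z/(\lambda-\lambda(k))$.

The Wightman functions follow from the KMS relation. The Bose pole at $\omega=0$ is cancelled by the zero of $G_R-G_A$, so their slow part is
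\be\label{wight}
G^{\gtrless}(P,P')\simeq\sum_{\rm modes}\int_k W\,e^{\pm i\beta\lambda/2}\,\phi(P)\tilde\phi(P'),
\qquad W=-\frac{Z}{2\sin(\beta\lambda/2)} .
\ee

Insert (\ref{wight}) for both lines of (\ref{loop}). The two modes, labelled 1 and 2, have opposite momenta. Put $\Lambda=\lambda_1+\lambda_2$, and let $\mathcal J_{12}(z)e^{\Lambda t}$ be the part of $\mathcal J$ bilinear in them. The time integral at $P$ replaces $K$ by its Laplace transform $K_\Lambda(z)$, and leaves
\be\label{F}
F_{12}(\vec k)=\int_0^1dz\,K_\Lambda(z)\,\mathcal J_{12}(z).
\ee
This number has a classical meaning. Solve the field equations to second order, starting from $\varepsilon_1\phi_1+\varepsilon_2\phi_2$ with no boundary source. Then $F_{12}e^{\Lambda t}$ is the coefficient of $\varepsilon_1\varepsilon_2$ in $\langle O\rangle$. In particular, $F_{12}$ is gauge invariant. Such couplings of quasinormal modes also appear in tree-level three-point functions \cite{PW}.

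The integral (\ref{F}) converges at the horizon. Both modes are smooth there in ingoing coordinates, and $\mathcal J$ is covariant, so $\mathcal J_{12}\sim f^{\Lambda/d}$. Since also $K_\Lambda\sim f^{\Lambda/d}$, the integrand is integrable for $\mathrm{Re}\,\Lambda>-d/2=-2\pi T$. No separate treatment of the near-horizon region is needed.

The vertex at $P'$ is the mirror image of the one at $P$. It equals $s_{12}F_{12}$, where $s_{12}$ contains a minus sign for each gauge field leg. Thus $s_{12}=-1$ for the cubic Yang--Mills vertex and $s_{12}=1$ otherwise. The two orderings in the commutator give $2i\sin(\beta\Lambda/2)$. To pass to the symmetrized correlator we multiply by $\frac12\coth(\beta\omega/2)$ at $\omega=i\Lambda$. This is legitimate because $\omega\coth(\beta\omega/2)$ is smooth and the correlator vanishes at infinite time. We obtain
\be\label{master}
\boxed{\;G(t)\simeq\frac12\sum_{1,2}\int_{k<k_0}s_{12}\,W_1W_2\,F_{12}^2\,
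\cos\frac{\beta\Lambda}2\;e^{\Lambda t}\;}
\ee
The sum is over ordered pairs of slow modes, and $k_0$ is any small fixed momentum. The sign $\simeq$ means that the difference decays faster than any power of $t$, as we discuss next.

\subsection{The remainder}\label{sec:rest}

Three things were left out of (\ref{master}).

First, tadpoles renormalize the static background, and quartic vertices give a static local insertion between two factors $K$. Their loop integrals converge at small $k$, since $W$ is finite there. Their frequency dependence is that of a radial integral quadratic in $K_\lambda$, which is analytic in a strip around the real $\omega$ axis. They decay exponentially.

Second, at bounded $k$ there are terms containing a damped pole. These fall exponentially in $v_P-\bar v_{P'}$, the time separation that is regular on both horizons. The external wavefunctions confine $\bar v_P$ near $t$ and $v_{P'}$ near $0$, up to exponential tails. Hence
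\be
v_P-\bar v_{P'}=t-2z_*-2z_*'+\OO(1),
\ee
where $z_*'$ is the tortoise coordinate of $P'$. If this separation exceeds $t/2$, the damped terms are exponentially small. If it does not, then $z_*+z_*'\gtrsim t/4$, and the measure $dz\sim e^{-dz_*}dz_*$ is exponentially small. For small $k_0$, the same estimate allows the pole terms to be integrated over the whole exterior, as in (\ref{F}).

Third, there is the ultraviolet end of the loop, meaning $k\to\infty$ and the short-distance singularities of the self-energy. We \emph{assume} that after renormalization it is a smooth function of real frequency and so contributes no inverse power of $t$. We do not claim that it is exponentially small. Quasinormal modes of large momentum are long-lived, and in the scalar model of \cite{Abbasi} they give a stretched exponential, $\exp(-{\rm const}\cdot t^{3/4})$ in $d=4$. That behavior is consistent with our assumption.

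\subsection{Form of the expansion}

All factors in (\ref{master}) are analytic in $k$ near zero, at fixed $\hat k$. For two diffusive modes, or for the sound pair $(+,-)$, $\Lambda$ is real. The angular average of the integrand is then even in $k$, because $\lambda_-(k)=\lambda_+(-k)$. Watson's lemma gives a series in $t^{-(d-1)/2-n}$ with $n=0,1,2,\dots$.

In the remaining pairs $\Lambda$ has an imaginary part linear in $k$. Rotating the $k$ contour bounds them by $\OO(t^{-(d-1)})$. For even $d$, the two sound branches join into one integral through $k=0$ with no stationary phase, and these pairs give no power at all. For every $d\ge4$ they lie within the errors of (\ref{Gj}) and (\ref{Gt}).

\section{Ingredients of the first correction}\label{sec:parts}

We call the direction of $\vec k$ the $\pl$ direction. Indices $a,b,c$ run over $(z,t,\pl)$ and are raised with the metric $-f\,dt^2+dz^2/f+dx_\pl^2$. Thus
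\be
\partial X\cdot\partial Y=fX'Y'-\dot X\dot Y/f+\partial_\pl X\,\partial_\pl Y .
\ee

\subsection{External wavefunctions}

At zero momentum, $A_x$ and $h^x{}_y$ obey $\partial_a(z^{1-n}\partial^a\Phi)=0$, with $n=d-2$ and $n=d$ respectively. The ingoing solution equal to one at the boundary is
\be\label{K}
K_\lambda=1-\lambda R_n(z)+\OO(\lambda^2),\qquad R_n(z)=\int_0^z\frac{z^{n-1}}f\,dz .
\ee
We will use two identities. Integration by parts gives
\be\label{parts}
d\int_0^1z^{d-1}R_n\,dz=\frac1n .
\ee
For a normalizable ingoing field with time dependence $e^{\Lambda t}$, Green's identity gives
\be\label{green}
\partial_a(z^{1-n}\partial^a\Phi)=-\mathcal S
\quad\Longrightarrow\quad z^{1-n}\Phi'\big|_{z=0}=\int_0^1K_\Lambda\,\mathcal S\,dz .
\ee

\subsection{Diffusive modes and their residues}

A shear mode is a Kaluza--Klein gauge field, introduced by $dx^I\to dx^I+B^I_a\,dx^a$ with $I$ transverse to $\vec k$. Both diffusive channels therefore have an action $-\frac14\sigma_n\int z^{1-n}F_{ab}F^{ab}$. Here $(n,\sigma_n)=(d-2,\sigma)$ for charge and $(d,\eta)$ for shear. As in \cite{Ghosh}, we solve Maxwell's equations with a scalar:
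\be\label{dual}
\sigma_nz^{1-n}F^{ab}=\epsilon^{abc}\partial_cX,\qquad \epsilon^{zt\pl}=1 .
\ee
The boundary density is $\partial_\pl X$. The Bianchi identity becomes
\be\label{Xeq}
(z^{n-1}fX')'=z^{n-1}\big(\lambda^2/f+k^2\big)X .
\ee
The boundary electric field is $Y/\sigma_n$, with $Y=z^{n-1}fX'|_{z=0}$. A quasinormal mode is an ingoing solution with $Y=0$. We fix its radial profile by $X(0)=1$, so that
\be\label{X1}
X=1+\frac{k^2}nR_2(z)+\OO(k^4).
\ee

To find $\lambda$, write $X=e^{-\lambda z_*}\hat X$ with $\hat X$ smooth. Then
\[
[z^{n-1}(f\hat X'-\lambda\hat X)]'=z^{n-1}(\lambda\hat X'+k^2\hat X).
\]
Integrating from $0$ to $1$ gives
\[
\Big(\lambda+\frac{k^2}n\Big)\hat X(1)=\int_0^1z^{n-1}\Big(\frac{k^2z}n-\lambda\Big)\hat X'\,dz .
\]
To lowest order $\hat X'=-k^2(1-z)/(nf)$, and so
\be\label{disp}
\lambda=-\frac{k^2}n-\frac{k^4}{n^2}\,I(n,n+2)+\OO(k^6).
\ee

Near the pole the density correlator is $-\sigma_nk^2/Y$. Varying (\ref{Xeq}) at fixed $\lambda$ and taking the Wronskian with $X$ gives $\partial Y/\partial k^2=-\int_0^1z^{n-1}X^2dz$. Since $Y$ vanishes along the dispersion curve, the exact residue is
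\be\label{Z}
Z=-\sigma_nk^2\,\frac{d\lambda/dk^2}{\int_0^1z^{n-1}X^2\,dz}.
\ee
By (\ref{X1}), the denominator is $\frac1n[1+\frac2nI(2,n+2)k^2+\dots]$. Hence $Z=\sigma_nk^2[1-\frac2nI(2,n)k^2+\dots]$. The weights in (\ref{wight}) are then
\be\label{W}
W_D=T\chi\Big[1-\frac{L+C}{d-2}\,k^2\Big],\qquad
W_\eta=Tw\Big[1-\frac{1+2L}{2d}\,k^2\Big].
\ee
Here and below, expansions in square brackets omit $\OO(k^4)$.

\subsection{Vertices for the current}

Take a shear mode polarized along $x$, with field strength $G=dB$. Write the gauge field as $\mathcal A_a\,dx^a+\Phi\,(dx+B_a\,dx^a)$, and let $\mathcal F=d\mathcal A$. The Maxwell Lagrangian becomes
\[
-\tfrac14\sigma z^{3-d}\big[(\mathcal F+\Phi G)^2+2(\partial\Phi)^2\big].
\]
Using (\ref{dual}), the equation for $\Phi$ at second order is
\be
\partial_a(z^{3-d}\partial^a\Phi)=\tfrac12z^{3-d}\mathcal F_{ab}G^{ab}
=-\frac{z^{d-1}}{\sigma\eta}\,\partial X_D\cdot\partial X_\eta .
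\ee
The current is $j^x=\sigma z^{3-d}\Phi'|_{z=0}$. For a general polarization $e$, (\ref{green}) gives the exact amplitude
\be\label{FJexact}
F_{D\eta}=\frac{e^x}w\,\frac d{k^2}\int_0^1z^{d-1}K_\Lambda
\Big(fX_D'X_\eta'-\frac{\lambda_D\lambda_\eta}fX_DX_\eta+k^2X_DX_\eta\Big)dz .
\ee
To lowest order, the first two terms in parentheses add up to $-k^4(1-z^2)/[d(d-2)f]$. In the third we use (\ref{K}), (\ref{parts}) and (\ref{X1}). The coefficient of $k^2$ is
\[
-\frac{I(d,d+2)}{d-2}+\Big(\frac1{d-2}+\frac1d\Big)\Big(\frac12+\frac1{d-2}\Big),
\]
and therefore
\be\label{FJ}
F_{D\eta}=\frac{e^x}w\Big[1+\Big(\frac d{2(d-2)^2}+\frac L{d-2}\Big)k^2\Big].
\ee

For a non-Abelian group, two charge modes also drive the current. This coupling is known from non-Abelian fluid/gravity \cite{TY}, and we need only its leading term. In ingoing coordinates with $A_z=0$, a mode of chemical potential $\mu=j^t/\chi$ has
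\be
A_v=-\mu z^{d-2},\qquad A_\pl'=-\partial_\pl\mu\;\frac{z^{d-3}(1-z)}f .
\ee
The flux $j(z)=\sigma z^{3-d}(fA_\pl'-F_{v\pl})$ obeys $j'=\sigma z^{3-d}D_vA_\pl'$, and it equals $-\sigma F_{v\pl}$ at the horizon. At zero total momentum and first order in $k$, only the commutators survive:
\be\label{FDD}
j(0)=-\sigma[A_v,A_\pl]_{z=1}-\sigma\int_0^1z^{3-d}[A_v,A_\pl']\,dz
=-\sigma(L-C)\,[\mu,\partial_\pl\mu].
\ee
Here $[\mu,\nu]^A=f^{ABC}\mu^B\nu^C$, and we define $C_A$ by $f^{ABC}f^{A'BC}=C_A\delta^{AA'}$.

\subsection{Vertices for the stress tensor: shear}

Let $H_{ij}$ be the traceless, homogeneous, second-order part of $z^2g_{ij}$. Its contribution to $R_{ij}+d\,g_{ij}$, in an orthonormal frame, is $-\frac12z^{d+1}\partial_a(z^{1-d}\partial^aH_{ij})$. The Kaluza--Klein fields add $\frac14z^2G^I_{ab}G^{Jab}$ to the $IJ$ components and $-\frac12z^2G^I_{\pl c}G^{I}_{\pl}{}^{c}$ to the $\pl\pl$ component. With (\ref{dual}), Einstein's equations become
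\be
\begin{gathered}
\partial_a(z^{1-d}\partial^aH_{ij})=-\frac{z^{d-1}}{\eta^2}\,\mathcal S_{ij}\big|_{\rm traceless},\\
\mathcal S_{IJ}=\partial X^I\!\cdot\partial X^J,\qquad
\mathcal S_{\pl\pl}=-\partial X^I\!\cdot\partial X^I+\partial_\pl X^I\partial_\pl X^I .
\end{gathered}
\ee
The boundary stress is $\eta z^{1-d}H_{ij}'|_{z=0}$. By (\ref{green}), exactly in $k$,
\be\label{Fee}
F_{\eta\eta}=\frac1w\Big[(U+V)(e_1^xe_2^y+e_1^ye_2^x)-2U\,e_1\!\cdot e_2\;\hat k^x\hat k^y\Big],
\ee
where
\be
U=\frac d{k^2}\int_0^1z^{d-1}K_\Lambda\Big(fX'^2-\frac{\lambda^2}fX^2\Big)dz,\qquad
V=d\int_0^1z^{d-1}K_\Lambda X^2\,dz .
\ee
Expanding as before gives
\be\label{UV}
U=-\frac{1-2L}{2d}\,k^2+\OO(k^4),\qquad V=1+\Big(\frac1d+\frac2{d^2}\Big)k^2+\OO(k^4).
\ee
The same cubic coupling was studied at tree level in \cite{ACV}.

Two charge modes also source $T^{xy}$, through the Maxwell stress tensor. Its anisotropic part is bilinear in $F_{\pl z}$ and $F_{\pl v}$, each of order $k$. The amplitude is $\OO(k^2)$, so this pair lies within the error of (\ref{Gt}).

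\subsection{Vertices and residues for sound}

Since $F_{12}$ is a classical boundary stress, we can take it from the fluid/gravity solution. To second order in derivatives, Einstein gravity gives \cite{HY,BLMMS}
\be\label{fg}
\begin{aligned}
T^{\mu\nu}={}&p\,(g^{\mu\nu}+d\,u^\mu u^\nu)-2\eta\sigma^{\mu\nu}
-2\eta bL\,(\omega^\mu{}_\rho\sigma^{\rho\nu}+\omega^\nu{}_\rho\sigma^{\mu\rho})\\
&+2\eta b\Big[\tau\Big(u\!\cdot\!\nabla\sigma^{\mu\nu}+\frac{\theta\,\sigma^{\mu\nu}}{d-1}\Big)
+\sigma^\mu{}_\rho\sigma^{\rho\nu}+C^{\mu\rho\nu\sigma}u_\rho u_\sigma\Big]_{\rm TT}.
\end{aligned}
\ee
Here $\tau=1-L$, $b=d/4\pi T$, $\eta\propto T^{d-1}$ and $\theta=\nabla\cdot u$. The tensors $\sigma_{\mu\nu}$ and $\omega_{\mu\nu}$ are the shear and vorticity parts of $\nabla_\mu u_\nu$, $C^{\mu\rho\nu\sigma}$ is the Weyl tensor, and TT denotes the traceless part transverse to $u$.

As a check, evaluate (\ref{fg}) on two shear modes. The viscous, $\sigma\sigma$ and $\omega\sigma$ terms add $2k^2/d^2$, $k^2/2d$ and $Lk^2/d$ to $U+V$. They add $0$, $-k^2/2d$ and $Lk^2/d$ to $U$. The sums agree with (\ref{UV}).

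For a longitudinal flow with $u=u^\pl$, (\ref{fg}) gives, to quadratic order in the amplitude,
\be\label{aniso}
T^{\pl\pl}-T^{\perp\perp}=wu^2-2\eta\theta
+2\eta b\Big[\tau\Big(u\!\cdot\!\nabla\theta+\frac{\theta^2}{d-1}\Big)+\frac{d-3}{d-1}\,\theta^2\Big],
\ee
with $\theta=\partial_\pl u+u\dot u$. Energy conservation fixes $\vartheta\equiv\delta T/T=-c_s^2\partial_\pl u/\lambda$ in each mode. For the pair $(+,-)$ we have $\Lambda\simeq-2\Gamma k^2$ and $\lambda_+\lambda_-\simeq c_s^2k^2$. The bilinear terms, per unit product of velocity amplitudes and to order $k^2$, are
\be
\begin{gathered}
u^2\to2,\qquad u\dot u\to\Lambda,\qquad\vartheta\,\partial_\pl u\to-\Lambda,\\
\vartheta\,\partial_\pl\dot u\to2c_s^2k^2,\qquad u\,\partial_\pl^2u\to-2k^2,\qquad(\partial_\pl u)^2\to2k^2 .
\end{gathered}
\ee
The viscous term in (\ref{aniso}) gives $-2\eta[(d-1)\vartheta\,\partial_\pl u+u\dot u]\to2\eta(d-2)\Lambda$. The $\tau$ terms give $4\eta\tau k^2[(d-2)c_s^2-1+c_s^2]=0$. Hence
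\be\label{Fss}
F_{+-}=\frac{2\hat k^x\hat k^y}w\Big[1+\Big(\kappa-\frac{2(d-2)}d\,\Gamma\Big)k^2\Big],
\qquad\kappa\equiv\frac{2(d-3)}{d(d-1)} .
\ee

For the residues, perturb the boundary metric by $g_{tt}=-(1+2\varphi)$. This gives $C_{\pl t\pl t}=-\frac{d-3}{d-1}k^2\varphi$. The linearized conservation laws are
\be
\lambda\,\delta\epsilon=-w\theta,\qquad
w\lambda\theta=k^2\big[c_s^2\delta\epsilon+w(1-\kappa k^2)\varphi-2w\Gamma(1-\tau\lambda)\theta\big].
\ee
Third-order terms would change them only at relative order $k^3$. Up to contact terms,
\be
G_R^{tt,tt}=-\frac{\delta\epsilon}\varphi=\frac{wk^2(1-\kappa k^2)}{\lambda^2+c_s^2k^2+2\Gamma k^2\lambda(1-\tau\lambda)} .
\ee
The residues for the momentum density carry an extra factor $-\lambda^2/k^2$:
\[
Z_\pm=-\frac{w\lambda_\pm^2}{\lambda_\pm-\lambda_\mp}\,\big(1-\kappa k^2+2\Gamma\tau k^2+\OO(k^3)\big).
\]
Using $(\lambda_+-\lambda_-)^2=\Lambda^2-4\lambda_+\lambda_-$ and expanding the sines in (\ref{wight}), we find
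\be\label{Wss}
W_+W_-=\frac{T^2w^2}4\Big[1+\Big(4\Gamma\tau+\frac{\Gamma^2}{c_s^2}-2\kappa-\frac{\beta^2c_s^2}{12}\Big)k^2\Big].
\ee

There is a useful check here. Drop the terms quadratic in viscosity and the $\beta^2$ term. Then $\kappa$ cancels in the product, and $(W_+W_-)^{1/2}F_{+-}=T\hat k^x\hat k^y(1+2\Gamma\tau k^2)$. This equals $Tk^xv^y/\omega$, with $v$ the group velocity of $\omega=c_sk(1+\Gamma\tau k^2)$, as it must for a classical gas of undamped phonons.

\subsection{Sound damping at fourth order}

The last ingredient is the $k^4$ term of $\lambda_++\lambda_-$. The dispersion relation is known to this order \cite{GKST,He}, and we derive it here in the form we need.

Define $\xi$ by
\be\label{xi}
\lambda^2+c_s^2k^2\Big(1+\frac{d-2}2\,\xi\Big)=0,
\ee
and set $a=1-\xi$, $Q=a+f$ and $E=\lambda^2/f+k^2$. The gauge-invariant sound variable of \cite{KS,Morgan} vanishes at $z=0$ for a quasinormal mode, and obeys
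\be
\Big(\frac{z^{1-d}f}{Q^2}\,\mathcal Z'\Big)'=\frac{z^{1-d}}{Q^2}\Big(E-\frac{d^2z^{2d-2}}Q\Big)\mathcal Z .
\ee
Write $\mathcal Z=(a-f)g+4am$. The equation is equivalent to
\be\label{system}
m'=-\frac{z^{1-d}E\,(a-f)\mathcal Z}{d\,Q^2},\qquad
g'=-\frac{d\,z^{d-1}m}f+\frac{4a\,z^{1-d}E\,\mathcal Z}{d\,Q^2}.
\ee
The boundary condition is $g(0)=1$ and $m(0)=m_0=\xi/4a$. The ingoing condition $f\mathcal Z'=-\lambda\mathcal Z$ becomes $m=\lambda g/(d-4\lambda)$ as $z\to1$. In particular, $m_0$ and $\xi$ are of order $\lambda$.

Eliminate $k^2$ using (\ref{xi}), and put $\ell=\ln f$, $q=2-z^d$ and $R=R_2(z)$. Iterating (\ref{system}) gives
\begin{align}
g&=1+m_0\ell+\frac{\lambda^2}d\Big[(4-d)R-\int_0^zR\,d\ell-\frac{2z^2}q\Big]+\OO(\lambda^3),\\
m&=m_0-\frac{\lambda^2}d\Big[R-\frac{z^2}q\Big]\nonumber\\
&\quad-\frac{\lambda^2m_0}d\Big[(4-d)R+\int_0^z\ell\,dR+\frac{(2d-4-\ell)z^2}q-\frac{4z^2}{q^2}\Big]+\OO(\lambda^4),
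\end{align}
as can be verified by differentiation. Near the horizon these are polynomials in $\ell$. The constant terms of $R$, $\int\ell\,dR$ and $\int R\,d\ell$ are $L$, $-J$ and $J$. The constant term of the ingoing condition is therefore
\[
m_0\Big[1-\frac{\lambda^2}d\big((4-d)(L-2)-J\big)\Big]+\frac{\tau\lambda^2}d
=\frac\lambda{d-4\lambda}\Big[1+\frac{\lambda^2}d\big((4-d)L-J-2\big)\Big].
\]
Solving for $\xi=4m_0/(1+4m_0)$,
\be
\xi=\frac{4\lambda}d\Big[1-\tau\lambda+\Big(2\tau-\frac{2(1+J)}d\Big)\lambda^2+\OO(\lambda^3)\Big].
\ee
Insert this in (\ref{xi}), and replace $\lambda^3$ by $-c_s^2k^2\lambda$ in the highest term. The sum of the two roots is
\be\label{Lss}
\lambda_++\lambda_-=-2\Gamma k^2-\frac{4(d-2)(J+2L-1)}{d^2(d-1)^2}\,k^4+\OO(k^6).
\ee
In $d=4$ the coefficient of $-k^4$ is $(\pi^2-24+24\ln2-12\ln^22)/432$, in agreement with \cite{GKST}.

\section{Assembling the tails}\label{sec:assemble}

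We now insert these results in (\ref{master}). The cosine there is $1+\OO(k^4)$ and can be dropped at this order. We need the angular averages $\langle\hat k_x^2\rangle=1/(d-1)$ and $\langle\hat k_x^2\hat k_y^2\rangle=1/(d^2-1)$.

\paragraph{Charge and shear.}
The two orderings cancel the factor $\frac12$, and $\sum_e\langle(e^x)^2\rangle=(d-2)/(d-1)$. This gives the prefactor in (\ref{Gj}). From (\ref{disp}), (\ref{W}) and (\ref{FJ}), the parameters of (\ref{watson}) are
\be
\begin{gathered}
\gamma=\frac{2(d-1)}{d(d-2)},\qquad\delta=\frac{L-C}{(d-2)^2}+\frac{1-2L}{2d^2},\\
\alpha=\frac d{(d-2)^2}-\frac1{2d}+\frac{2L}{d(d-2)}-\frac C{d-2}.
\end{gathered}
\ee

\paragraph{Two shear modes.}
Summing the square of (\ref{Fee}) over polarizations gives
\be
\frac{w^2}2\sum_{e_1,e_2}\langle F_{\eta\eta}^2\rangle=\frac{M(U+V)^2+4U(U+V)+2(d-2)U^2}{d^2-1}.
\ee
With (\ref{disp}), (\ref{W}) and (\ref{UV}),
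\be
\gamma=\frac2d,\qquad\delta=\frac{1-2L}{d^2},\qquad\alpha=\frac4{d^2}-\frac{2(1-2L)}{dM}.
\ee

\paragraph{Two sound modes.}
The pairs $(+,-)$ and $(-,+)$ give the prefactor $T^2/(d^2-1)$. The parameters $\gamma$ and $\delta$ are read off from (\ref{Lss}). From (\ref{Fss}) and (\ref{Wss}),
\be
\alpha=4\Gamma\tau-\frac{3(d-2)}d\,\Gamma-\frac{\beta^2c_s^2}{12}
=\frac{(d-2)(d+6-4dL)-\frac43\pi^2}{d^2(d-1)} .
\ee

\paragraph{Two charge modes.}
By (\ref{FDD}), $F_{DD}=\pm2ik_x\,\sigma(L-C)f^{ABC}/\chi^2$. Since $s_{12}=-1$, the contribution is positive:
\be
2C_AT^2D^2(L-C)^2\int_kk_x^2\,e^{-2Dk^2t}=\frac{C_AT^2D(L-C)^2}{2t\,(8\pi Dt)^{\frac{d-1}2}} .
\ee

\bigskip
The leading terms reproduce \cite{CHS}. Applying (\ref{watson}), we arrive at (\ref{Gj}) and (\ref{Gt}) with
\begin{align}
c_{D\eta}&=\frac{d^2}{4(d-2)}-\frac{d-2}8-\frac{(d+1)(d-2)^2}{32(d-1)}-\frac{d-1}4L+\frac{d(d^2-3d+4)}{16(d-1)}\,C,\label{cDe}\\
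c_{\eta\eta}&=\frac{d-1}d-(d-1)(1-2L)\Big(\frac1{2M}+\frac{d+1}{16}\Big),\\
c_{ss}&=\frac{d-1}{4d(d-2)}\Big[(d-2)(d+6-4dL)-\frac{4\pi^2}3-d(d+1)(J+2L-1)\Big],\\
c_{DD}&=\frac{C_A\,d^2(L-C)^2}{32\pi^2(d-2)} .\label{cDD}
\end{align}
The constants $L$, $C$ and $J$ are those of (\ref{constants}). To restore units, replace each $c/t$ by $c\,d/(4\pi Tt)$. Setting $d=4$ gives (\ref{four}), together with $c_{DD}=C_A\ln^22/(16\pi^2)$.

\section{Concluding remarks}\label{sec:conc}

Subject to the ultraviolet assumption of section \ref{sec:rest}, every power of $t$ in the one-loop tail is fixed by classical properties of the black brane. These are its slow quasinormal frequencies, their residues, and the response driven by a pair of modes. For the charge--shear and shear--shear pairs, (\ref{Z}), (\ref{FJexact}) and (\ref{Fee}) express all of them through a single radial equation and the external wavefunction. We have evaluated only the first correction.

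That correction contains information absent from the leading tail. It depends on the radial profiles of the modes and on transport beyond first order. It also sees the Bose distribution of the phonons, through the $\beta^2$ term in (\ref{Wss}). In $d=4$ this term contributes $-\pi^2/8$ to $c_{ss}$, enough to reverse its sign.

Our results hold at one loop in Einstein--Yang--Mills theory. In a supersymmetric completion such as $\mathcal N=4$ Yang--Mills, the supercharge density supplies further slow modes \cite{KY}. Their pairs must be added to ours, and we have not computed them. Higher loops also matter eventually. Mode-coupling theory predicts a $t^{-7/4}$ term in $d=4$ \cite{PR}. Counting it with one more power of $G$, we estimate that the $t^{-5/2}$ terms found here are the dominant correction for $\ln(1/G)\ll t\ll G^{-4/3}$.

The derivation of (\ref{master}) uses little beyond the KMS relation, horizon regularity and the absence of slow ghosts. It would be interesting to apply it to charged branes, where sound and charge diffusion mix.

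\end{document}
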